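\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\lF}{\overline F}
\newcommand{\lT}{\overline T}
\newcommand{\llam}{\overline\lambda}
\newcommand{\push}[1]{{\textstyle\coprod}_{#1}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cell}[1]{\phi_{\mathrm{#1}}}

\title{Coinduction Up-To Context by a Single Factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bonchi, Petri\c{s}an, Pous and Rot proved that the contextual closure
  of a bialgebra is a compatible up-to technique whenever the
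  distributive law lifts along a bifibration. Their proof pastes five
  natural transformations and involves three adjunctions. We give a
  proof that uses no adjunction: we write down one arrow of the total
  category and factor it through an opcartesian and a Cartesian lifting.
  The fibres may be arbitrary categories, and direct images are needed
  only along the algebra. The same factorisation also yields the two
  other basic compatibility results of their framework.
\end{abstract}

\section{Introduction}

\subsection{Compatible functions}

Suppose that a property of states is given as the greatest fixed point of
a monotone function $B$ on a complete lattice. Coinduction establishes it
from an invariant $R\subseteq B(R)$. Invariants are often large, and since
Milner~\cite{Milner} it has been common to settle for
$R\subseteq B(C(R))$, where $C$ is some function that enlarges $R$. This
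is legitimate if $C$ is \emph{$B$-compatible}, that is, if
$C(B(R))\subseteq B(C(R))$ for all $R$~\cite{Pous,PS}.

A central example is closure under the contexts of a language. Its
soundness for coalgebraic bisimilarity was studied by Lenisa, Power and
Watanabe~\cite{LPW} and by Bartels~\cite{Bartels}, and its compatibility
by Rot et al.~\cite{Enhanced}. Bonchi, Petri\c{s}an, Pous and
Rot~\cite{BPPR14} extended the latter result to all coinductive predicates
in the sense of Hermida and Jacobs~\cite{HJ}. Their theorem is the subject
of this note.

\subsection{Up to context in a fibration}

We first describe it for binary relations on sets. Take functors $T$ and
$F$, for syntax and behaviour, and a natural transformation
$\lambda\colon TF\Ra FT$. A \emph{$\lambda$-bialgebra}~\cite{TP} consists
of $\alpha\colon TX\to X$ and $\xi\colon X\to FX$ with
\begin{equation}\label{eq:bialg}
  \xi\circ\alpha=F\alpha\circ\lambda_X\circ T\xi. \tag{$\dagger$}
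\end{equation}
Liftings $\lT$ and $\lF$ of the two functors to relations determine two
operators on the relations over $X$:
\begin{equation}\label{eq:BC}
  B=\xi^*\circ\lF, \qquad C=\push\alpha\circ\lT. \tag{$\ddagger$}
\end{equation}
Here $\xi^*$ is inverse image and $\push\alpha$ is direct image. The
operator $B$ defines the predicate, and $C$ is the contextual closure.
Theorem~2 of~\cite{BPPR14} says that $C$ is $B$-compatible if $\lambda$
lifts too, that is, if $\lambda_X$ always maps $\lT\,\lF R$ into
$\lF\,\lT R$.

One can see this by following a pair of elements along the right-hand side
of~\eqref{eq:bialg}. Since $\xi$ maps $BR$ into $\lF R$, the function
$T\xi$ maps $\lT BR$ into $\lT\,\lF R$. Then $\lambda_X$ leads into
$\lF\,\lT R$. Since $\alpha$ maps $\lT R$ into $CR$, the function
$F\alpha$ leads on into $\lF CR$. So $\xi\circ\alpha$ maps $\lT BR$ into
$\lF CR$. By the definitions of direct and inverse image, this is the
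inclusion $CBR\subseteq BCR$.

The theorem is stated in~\cite{BPPR14} for bifibrations whose fibres need
not be posets, and compatibility then asks for a natural transformation
$CB\Ra BC$. The proof given there works with functors between fibres. It
pastes five 2-cells, supplied by four lemmas and a counit, and one of the
five is itself a composite of four. It passes through inverse images along
$\xi$, $T\xi$, $\lambda_X$, $F\alpha$ and $\alpha$, and through the left
adjoints of the last three. The theorem reappears in~\cite{Rot,BPPR17},
to our knowledge with the same method, and is applied to behavioural
metrics in~\cite{BKP}. We know of no simpler proof in the literature.

\subsection{Contributions and related work}

We show that the argument with pairs proves the general theorem, once it
is read in the total category. Its three steps become three composable
arrows, and its last sentence becomes a factorisation of their composite.
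The whole proof is Lemma~\ref{lem:fact} and Theorem~\ref{thm:ctx}, and it
relies only on the definitions in Section~\ref{sec:prelim}.

No images occur in it besides the two in~\eqref{eq:BC}. Thus there are no
units or counits, no cells commuting a lifting with an image, and no
comparisons of iterated inverse images. The hypotheses weaken accordingly:
Section~\ref{sec:example} gives an instance in which the pasting diagram
of~\cite{BPPR14} cannot be formed. Sections~\ref{ssec:beh}
and~\ref{ssec:id} recover Theorem~1 and Proposition~2 of~\cite{BPPR14}
from the same lemma. Appendix~\ref{app:same} checks that the old and new
proofs produce the same transformation when both apply.

The tools are not new. Lemma~\ref{lem:fact} is elementary fibred category
theory~\cite{Jacobs}. In the presentation of bifibrations by inference
rules due to Melli\`es and Zeilberger~\cite{MZ}, see also~\cite{CSZ}, it
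is the right rule for pullback followed by the left rule for pushforward.
Viewing invariants as arrows above $\xi$ goes back to~\cite{HJ}. Closest
in spirit is the work of Kori, Watanabe, Rot and Katsumata~\cite{KWRK},
who combine this view with a lifted law to compose bisimulations, in
fibrations whose fibres are complete lattices. What we add is the
observation that the compatibility transformation itself comes from one
arrow of the total category.

\section{Preliminaries}\label{sec:prelim}

Fix a functor $p\colon\E\to\B$. An object or arrow of $\E$ is
\emph{above} its image under $p$, and an arrow above an identity is
\emph{vertical}. The objects above $X$ and the vertical arrows between
them form the \emph{fibre} $\E_X$. We write $\E_f(R,S)$ for the set of
arrows $R\to S$ above $f$.

\begin{definition}\label{def:images}
  Let $f\colon X\to Y$ be an arrow of $\B$. The functor $p$ has
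  \emph{inverse images along $f$} if each $R$ above $Y$ has a
  \emph{Cartesian lifting}: an arrow $c^f\colon f^*R\to R$ above $f$ such
  that
  \[ c^f\circ-\;\colon\ \E_g(S,f^*R)\to\E_{f\circ g}(S,R) \]
  is a bijection for all $S$ and all $g\colon pS\to X$. It has
  \emph{direct images along $f$} if each $R$ above $X$ has an
  \emph{opcartesian lifting}: an arrow $o^f\colon R\to\push fR$ above $f$
  such that
  \[ -\circ o^f\;\colon\ \E_g(\push fR,S)\to\E_{g\circ f}(R,S) \]
  is a bijection for all $S$ and all $g\colon Y\to pS$. It is a
  \emph{bifibration} if it has both along every $f$.
\end{definition}

We fix a choice of these liftings. For a vertical arrow $u$ in the
appropriate fibre, $f^*u$ and $\push fu$ are defined as the unique
vertical arrows with
\begin{equation}\label{eq:nat}
  c^f\circ f^*u=u\circ c^f,
  \qquad
  \push fu\circ o^f=o^f\circ u.
\end{equation}
This gives functors $f^*\colon\E_Y\to\E_X$ and
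$\push f\colon\E_X\to\E_Y$, and~\eqref{eq:nat} says that $c^f$ and $o^f$
are natural. When both functors exist, $\push f$ is the left adjoint of
$f^*$, so the notation agrees with that of~\cite{BPPR14}.

A \emph{lifting} of $F\colon\B\to\B$ is a functor $\lF\colon\E\to\E$ with
$p\lF=Fp$. It takes arrows above $f$ to arrows above $Ff$, and in
particular $\E_X$ to $\E_{FX}$. A natural transformation $\llam$ between
liftings is \emph{above} $\lambda$ if each $\llam_R$ is above
$\lambda_{pR}$.

\begin{definition}[\cite{BPPR14}]
  Let $B$ be an endofunctor of a category $\mathcal C$. A functor
  $A\colon\mathcal C^n\to\mathcal C$ is \emph{$B$-compatible} if there is
  a natural transformation $A\circ B^n\Ra B\circ A$, where $B^n$ applies
  $B$ in each of the $n$ coordinates.
\end{definition}

\section{Up-to Techniques by Factorisation}\label{sec:main}

To map a direct image to an inverse image, it is enough to give an arrow
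above the composite.

\begin{lemma}\label{lem:fact}
  Suppose that $p$ has direct images along $f\colon W\to Y$ and inverse
  images along $g\colon Y\to Z$. Let $P\colon\D\to\E_W$ and
  $Q\colon\D\to\E_Z$ be functors, and let $h_R\colon PR\to QR$ be arrows
  above $g\circ f$, natural in $R\in\D$. Then there are unique vertical
  arrows $\gamma_R\colon\push fPR\to g^*QR$ with
  $c^g\circ\gamma_R\circ o^f=h_R$, and they are natural in $R$.
\end{lemma}

\begin{proof}
  For $R,S$ in $\D$, Definition~\ref{def:images} gives bijections
  \[
    \E_{\id_Y}(\push fPR,\,g^*QS)
    \xrightarrow{\ -\circ o^f\ }
    \E_f(PR,\,g^*QS)
    \xrightarrow{\ c^g\circ-\ }
    \E_{g\circ f}(PR,\,QS).
  \]
  Taking $S=R$, let $\gamma_R$ be the preimage of $h_R$. For
  $u\colon R\to S$, equations~\eqref{eq:nat} show that the composite
  bijection sends $g^*Qu\circ\gamma_R$ to $Qu\circ h_R$, and
  $\gamma_S\circ\push fPu$ to $h_S\circ Pu$. These images agree because
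  $h$ is natural. Hence
  $g^*Qu\circ\gamma_R=\gamma_S\circ\push fPu$.
\end{proof}

\subsection{Compatibility of Contextual Closure}

The following statement contains~\cite[Theorem~2]{BPPR14}, where $p$ is
assumed to be a split bifibration.

\begin{theorem}\label{thm:ctx}
  Let $(X,\alpha,\xi)$ be a bialgebra for $\lambda\colon TF\Ra FT$, and
  suppose that $p$ has direct images along $\alpha$ and inverse images
  along $\xi$. Let $\lT$ and $\lF$ be liftings of $T$ and $F$, with a
  natural transformation $\llam\colon\lT\,\lF\Ra\lF\,\lT$ above $\lambda$.
  Then the endofunctor $C=\push\alpha\circ\lT$ of $\E_X$ is
  $B$-compatible, for $B=\xi^*\circ\lF$.
\end{theorem}

\begin{proof}
  The arrows $c^\xi\colon BR\to\lF R$ and $o^\alpha\colon\lT R\to CR$ are
  natural in $R\in\E_X$. Hence so is
  \[
    h_R\colon\quad
    \lT BR\xrightarrow{\ \lT c^\xi\ }\lT\,\lF R
    \xrightarrow{\ \llam_R\ }\lF\,\lT R
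    \xrightarrow{\ \lF o^\alpha\ }\lF CR.
  \]
  This arrow is above $F\alpha\circ\lambda_X\circ T\xi=\xi\circ\alpha$.
  Lemma~\ref{lem:fact}, with $P=\lT B$ and $Q=\lF C$, turns it into a
  natural transformation $\gamma$ from $\push\alpha\lT B=CB$ to
  $\xi^*\lF C=BC$.
\end{proof}

In a picture, $\gamma_R$ is the only vertical arrow that completes the
diagram below. The image of this diagram under $p$ is the bialgebra
law~\eqref{eq:bialg}.
\[
  \xymatrix@C=3.5em{
    \lT BR\ar[r]^-{o^\alpha}\ar[d]_{\lT c^\xi}
    & CBR\ar@{-->}[r]^-{\gamma_R}
    & BCR\ar[r]^-{c^\xi}
    & \lF CR\\
    \lT\,\lF R\ar[rrr]_-{\llam_R} &&& \lF\,\lT R\ar[u]_{\lF o^\alpha}
  }
\]

\subsection{Compatibility of Behavioural Equivalence Closure}
\label{ssec:beh}

For the rest of this section, $p$ is a bifibration and $\lF$ is a lifting
of $F$. For a coalgebra $\xi\colon X\to FX$ we put
$B_\xi=\xi^*\circ\lF$. The pair $(\lF,F)$ is a \emph{fibration map} if
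$\lF$ preserves Cartesian liftings, so that $\lF f^*\cong(Ff)^*\lF$ for
all $f$. Closure under behavioural equivalence is the functor
$f^*\circ\push f$ for the map $f$ into a final coalgebra.

\begin{theorem}[{\cite[Theorem~1]{BPPR14}}]
  If $(\lF,F)$ is a fibration map and $f\colon(X,\xi)\to(Y,\zeta)$ is a
  morphism of $F$-coalgebras, then $f^*\circ\push f$ is
  $B_\xi$-compatible.
\end{theorem}

\begin{proof}
  The composite
  \[
    B_\xi R\xrightarrow{\ c^\xi\ }\lF R
    \xrightarrow{\ \lF o^f\ }\lF\push fR
  \]
  is natural in $R\in\E_X$ and is above $Ff\circ\xi=\zeta\circ f$. So
  Lemma~\ref{lem:fact} gives $\push fB_\xi\Ra B_\zeta\push f$. We finish
  as in~\cite{BPPR14}. Inverse images compose up to natural
  isomorphism~\cite[Section~1.4]{Jacobs}, whence
  \[
    f^*B_\zeta\cong(\zeta\circ f)^*\lF=(Ff\circ\xi)^*\lF
    \cong\xi^*(Ff)^*\lF\cong B_\xi f^*.
  \]
  Together these give
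  $f^*\push fB_\xi\Ra f^*B_\zeta\push f\cong B_\xi f^*\push f$.
\end{proof}

\subsection{Compatibility of Liftings of the Identity}\label{ssec:id}

In~\cite{BPPR14}, equivalence closure is assembled from the identity
relation, converse and relational composition. These are operations of
arity $0$, $1$ and $2$ of the following kind. Let $\E^{\times_\B n}$ be
the category whose objects are objects of $\B$ together with $n$ objects
above them, and likewise for arrows. A functor
$G\colon\E^{\times_\B n}\to\E$ is a \emph{lifting of the identity} if it
commutes with the projections to $\B$. It then restricts to functors
$G_X\colon\E_X^n\to\E_X$.

\begin{proposition}[{\cite[Proposition~2]{BPPR14}}]
  Let $G$ be a lifting of the identity and let
  $\delta\colon G\lF^n\Ra\lF G$ be a natural transformation with vertical
  components.\footnote{Verticality is implicit in~\cite{BPPR14}, where
  the proof applies $\xi^*$ to these components.}
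  Then $G_X$ is $B_\xi$-compatible for every $\xi\colon X\to FX$.
\end{proposition}

\begin{proof}
  For $R\in\E_X^n$, the arrow $\xi$ and its $n$ Cartesian liftings
  $B_\xi R_i\to\lF R_i$ form an arrow
  $\mathbf c\colon B_\xi^nR\to\lF^nR$ of $\E^{\times_\B n}$. The composite
  $\delta_R\circ G\mathbf c\colon GB_\xi^nR\to\lF GR$ is natural in $R$
  and is above $\xi$. Apply Lemma~\ref{lem:fact} with $f=\id_X$ and
  $g=\xi$, taking identities as the opcartesian liftings of $\id_X$.
\end{proof}

\section{Example: Safety up to Symmetry}\label{sec:example}

We give a simple instance of Theorem~\ref{thm:ctx} in which
$\push{F\alpha}$ does not exist. Let $\B$ be the category of measurable
spaces. An object of $\E$ is a space with a measurable subset $R$, and an
arrow $R\to S$ is a measurable map $f$ with $f(R)\subseteq S$. Inverse
images are preimages.

If $f(R)$ is measurable, it is a direct image of $R$. Conversely, a direct
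image must be a least measurable superset of $f(R)$. When singletons are
measurable, such a superset equals $f(R)$, since any further point could
be removed from it.

Writing $2=\{0,1\}$, take
\[
  FX=2\times X^\N,\qquad \lF R=\{1\}\times R^\N,\qquad
  TX=\{\pm1\}\times X,\qquad \lT R=\{\pm1\}\times R.
\]
The law $\lambda_X(\sigma,(b,(x_n)_n))=(b,(\sigma,x_n)_n)$ maps
$\lT\,\lF R$ into $\lF\,\lT R$, so it lifts. On $X=\R$ with its Borel
sets, put $\alpha(\sigma,x)=\sigma x$ and $\xi(x)=(s(x),(t_n(x))_n)$,
where $s\colon\R\to2$ is an even Borel function and the
$t_n\colon\R\to\R$ are odd Borel functions. Then~\eqref{eq:bialg} holds,
and $\alpha$ takes Borel sets to Borel sets. So Theorem~\ref{thm:ctx}
applies, with
\[
  BR=\{x\mid s(x)=1\text{ and }t_n(x)\in R\text{ for all }n\},
  \qquad CR=R\cup-R.
\]
The greatest fixed point of $B$ consists of the states from which no state
with $s=0$ can be reached. Compatibility allows invariants for it to be
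given up to sign.

On the other hand, the change of variables $x_n\mapsto\sigma_nx_n$ turns
$F\alpha$ into the projection $F\R\times\{\pm1\}^\N\to F\R$. By Suslin's
theorem, for every uncountable Polish space $Y$, some Borel subset of
$Y\times2^\N$ has a non-Borel projection to
$Y$~\cite[Section~14.A]{Kechris}. Hence there are no direct images along
$F\alpha$, and two of the five cells of~\cite{BPPR14} are undefined.

\section{Directions for future work}

The bialgebra law enters the proof of Theorem~\ref{thm:ctx} at one point,
to identify the arrow below $h_R$. For weak bisimilarity, that law is
relaxed in~\cite{BPPR15} to an inequality. The arrow $h_R$ does not depend
on the law, so one may ask whether an ordered version of
Lemma~\ref{lem:fact} would shorten that development as well.

\appendix
\section{Comparison with the Pasted Transformation}\label{app:same}

Nothing above depends on this appendix.

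\begin{proposition}
  In a split bifibration, the transformation $\gamma$ of
  Theorem~\ref{thm:ctx} equals the one pasted
  in~\cite[Figure~1]{BPPR14}.
\end{proposition}

\begin{proof}
  Write $\lambda$ for $\lambda_X$, and $\cell a,\dots,\cell e$ for the
  components of the cells labelled (a) to (e) in that figure. The pasted
  transformation has components
  \[
    \Gamma_R=\xi^*\bigl(\cell e\circ\push{F\alpha}\cell a\bigr)
    \circ\cell c\circ
    \push\alpha\bigl((T\xi)^*\cell b\circ\cell d\bigr).
  \]
  The unit and counit of $\push f\dashv f^*$ satisfy
  $c^f\circ\eta^f=o^f$ and $\varepsilon^f\circ o^f=c^f$. The cell
  $\cell a$ is $\varepsilon^\lambda$, while $\cell b$ and $\cell d$ are
  defined by Cartesian factorisation. Thus
  \[
    \cell a\circ o^\lambda=c^\lambda,\qquad
    c^\lambda\circ\cell b=\llam_R,\qquad
    c^{T\xi}\circ\cell d=\lT c^\xi.
  \]
  The other two cells are
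  \[
    \cell e=\varepsilon^{F\alpha}\circ
      \push{F\alpha}(\theta\circ\lF\eta^\alpha),
    \qquad
    \cell c=\varepsilon^\alpha\circ
      \push\alpha(T\xi)^*(\lambda^*\eta^{F\alpha}\circ\eta^\lambda).
  \]
  Here $\theta$ is the vertical arrow with
  $c^{F\alpha}\circ\theta=\lF c^\alpha$. In $\cell c$, the splitting
  identifies $(T\xi)^*\lambda^*(F\alpha)^*$ with $\alpha^*\xi^*$, and
  $c^{F\alpha}\circ c^\lambda\circ c^{T\xi}$ with $c^\xi\circ c^\alpha$.
  Using~\eqref{eq:nat} we obtain
  \begin{align*}
    \cell e\circ o^{F\alpha}
      &=c^{F\alpha}\circ\theta\circ\lF\eta^\alpha=\lF o^\alpha,\\
    c^\xi\circ\cell c\circ o^\alpha
      &=c^{F\alpha}\circ\eta^{F\alpha}\circ c^\lambda\circ\eta^\lambda
        \circ c^{T\xi}
       =o^{F\alpha}\circ o^\lambda\circ c^{T\xi}.
  \end{align*}
  These five equations and~\eqref{eq:nat} give
  \begin{align*}
    c^\xi\circ\Gamma_R\circ o^\alpha
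    &=\cell e\circ\push{F\alpha}\cell a\circ
      o^{F\alpha}\circ o^\lambda\circ c^{T\xi}\circ
      (T\xi)^*\cell b\circ\cell d\\
    &=(\cell e\circ o^{F\alpha})\circ
      (\cell a\circ o^\lambda\circ\cell b)\circ
      (c^{T\xi}\circ\cell d)\\
    &=\lF o^\alpha\circ\llam_R\circ\lT c^\xi=h_R.
  \end{align*}
  By the uniqueness in Lemma~\ref{lem:fact}, $\Gamma_R=\gamma_R$.
\end{proof}

\end{document}
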